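# Graded multiplicity spaces and quantum Grothendieck rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Varagnolo and Vasserot which realizes the quantum Grothendieck ring of a simply laced quantum loop algebra by perverse sheaves and shows that its structure constants are positive. The filtration of a simple module is read directly on a multiplicity space, and the restriction functor is computed by taking the closure of a graph.

## 1. Introduction

The Grothendieck ring of finite dimensional modules over a quantum loop algebra $\mathbf U=\mathbf U_q(L\mathfrak g)$ has a noncommutative deformation. For $\mathfrak g$ simply laced it is due to Nakajima [N2] and to Varagnolo and Vasserot [VV]. The main theorem of [VV] identifies a ring $\mathbf{GR}$, spanned by filtered simple modules, with a ring $\mathbf{GA}$ defined by perverse sheaves on quiver varieties. It also shows that the structure constants are positive.

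In the original proof the filtration is first determined on standard modules. It is carried to the other strata by transversal slices, and to the simple modules by an intersection form. The restriction functor is computed by Lusztig's purity argument [L1, 8.1.6]. Slices are then used again to pass to an inductive limit. The later accounts known to us, [N3, §3.5] and [KQ, §2.4], quote or adapt this argument, and [FH] works with Braden's hyperbolic localization [Br]. Recently Neguț [Ne] defined filtrations on simple modules in all finite types by means of shuffle algebras. Their agreement with the usual $(q,t)$-characters is stated there as a conjecture.

The purpose of this paper is to prove the whole theorem, see §4.3, with fewer tools. The main observation is that the degree of a Hecke correspondence depends only on the two weights that it joins. So the filtration can be identified directly on every multiplicity space of the decomposition theorem, for all strata at once. This removes the standard modules, the slices and the intersection form. It also makes the passage to the limit automatic. Next, the triangles which compute the restriction functor are split by an explicit morphism, so neither purity nor Braden's theorem is needed there. Finally, we show that the graded character is injective on the whole Grothendieck group of filtered modules. This is needed to conclude that $\mathbf{GR}$ is a subring, and [VV] checks injectivity only on $\mathbf{GR}$.

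Our one deep input is Nakajima's construction of the simple modules [N1], stated in §3.2. It is also the starting point of [VV], and it says nothing about filtrations or products. No lemma of [VV] is used. The definitions, the comparison of the two rings inside a quantum torus, and the idea of taking leading terms of Hecke operators do come from [VV]. Versions of formula (3.1.1) appear there and in [N2]. The graph argument of §4.1 is a sheaf version of Karpenko's decomposition of motives [K], applied to torus actions by del Baño and Brosnan, see [Bn]. Related splittings for quiver varieties occur in [N4]. The matrix argument of §2.2 is modelled on Whitehead's lemma.

## 2. The ring of filtered modules

### 2.1

Let $\mathfrak g$ be a simple Lie algebra of type $ADE$, with vertex set $I$. Write $j\sim i$ for adjacent vertices. Let $X$ be the free abelian group on symbols $\omega_{ik}$, with $(i,k)\in I\times\mathbb Z$, and let $\mu_{ik}$ be the coefficient of $\omega_{ik}$ in $\mu\in X$. The elements
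$$\alpha_{ik}=\omega_{i,k+1}+\omega_{i,k-1}-\sum_{j\sim i}\omega_{jk}$$
are linearly independent. Let $X^+$ and $Y^+$ be the monoids generated by the $\omega_{ik}$ and by the $\alpha_{ik}$. In [VV] these generators are written $q^k\omega_i$ and $q^k\alpha_i$.

Let $\Omega$ be the Cartan matrix with its diagonal entries replaced by $q+q^{-1}$, and invert it over $\mathbb Z((q^{-1}))$. Define a bilinear form $\varepsilon$ on $X$ by letting $\varepsilon(\omega_{ik},\omega_{jl})$ be the constant term of $q^{l-k-1}(\Omega^{-1})_{ij}$. Then
$$\varepsilon(\alpha_{ik},\mu)=\mu_{i,k+1},\qquad \varepsilon(\mu,\alpha_{ik})=\mu_{i,k-1}.\tag{2.1.1}$$

Put $\langle\mu,\nu\rangle=\varepsilon(\mu,\nu)-\varepsilon(\nu,\mu)$ and $\mathbb A=\mathbb Z[v,v^{-1}]$. Let $\mathbf A_X$ be the $\mathbb A$-algebra with basis $(e^\mu)_{\mu\in X}$ and product $e^\mu e^\nu=v^{\langle\mu,\nu\rangle}e^{\mu+\nu}$. It has an anti-automorphism given by $\bar v=v^{-1}$ and $\overline{e^\mu}=e^\mu$.

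### 2.2

Let $\mathbf x^\pm_{ir},\mathbf k_i^{\pm1},\mathbf h_{is}$ be the Drinfeld generators of $\mathbf U$. For a finite dimensional module $V$, let $V_\mu$ be the subspace on which $\mathbf k_i$ and $\mathbf h_{is}$ have the generalized eigenvalues
$$q^{\sum_k\mu_{ik}}\qquad\text{and}\qquad\frac{q^s-q^{-s}}{s(q-q^{-1})}\sum_k\mu_{ik}q^{sk}.$$
We consider only modules such that $V=\bigoplus_{\mu\in X}V_\mu$. The following facts are standard [FR], [FM].

- The simple modules are the highest weight modules $V(\gamma)$, $\gamma\in X^+$.
- The space $V(\gamma)_\gamma$ is a line which generates $V(\gamma)$ under the $\mathbf x^-_{ir}$, and all weights of $V(\gamma)$ lie in $\gamma-Y^+$.
- There are isomorphisms of vector spaces $(V\otimes V')_\nu\simeq\bigoplus_{\mu+\mu'=\nu}V_\mu\otimes V'_{\mu'}$.

A *filtration* $F$ of $V$ is a finite decreasing $\mathbb Z$-filtration of each space $V_\mu$. It need not be compatible with the action of $\mathbf U$. Put
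$$\operatorname{gdm}V_\mu=\sum_k v^k\dim(F_kV_\mu/F_{k+1}V_\mu),\qquad \operatorname{gch}(V,F)=\sum_\mu \operatorname{gdm}V_\mu\; e^\mu .$$
Let $\mathbf K(\mathcal C_q)$ be the Grothendieck group of the pairs $(V,F)$, for the short exact sequences of modules which are exact on each $F_k$. It is an $\mathbb A$-module, in which $v$ raises the degrees by one.

**Lemma.** *The map $\operatorname{gch}:\mathbf K(\mathcal C_q)\to\mathbf A_X$ is injective.*

*Proof.* Every element is a difference $[V,F]-[V',F']$. Passing to composition factors with the induced filtrations, we may assume that $V$ and $V'$ are semisimple. Suppose that the graded characters agree. The ungraded characters of the $V(\gamma)$ are linearly independent, because their highest weights are distinct. So we may assume that $V=V'$. Then $F$ and $F'$ have the same graded dimension on each $V_\mu$. Hence $F'=gF$ for some $g\in\prod_\mu SL(V_\mu)$.

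Let $G$ be any filtration of $V\oplus V$, and let $h\in\prod_\mu SL(V_\mu\oplus V_\mu)$. If $h$ is block unitriangular, upper or lower, it is the identity on one of the two summands $V$ and on the corresponding quotient. Thus $G$ and $hG$ induce the same filtrations on this submodule and this quotient, and
$$[V\oplus V,G]=[V\oplus V,hG].$$
Every elementary matrix is block unitriangular or is a commutator of two such matrices. So the equality holds for all $h$. For $G=F\oplus F$ and $h=g\oplus1$ it gives $[V,F]=[V,F']$. ∎

Filter $V\otimes V'$ by
$$F_k(V_\mu\otimes V'_{\mu'})=\sum_{l+l'+\langle\mu,\mu'\rangle=k}F_lV_\mu\otimes F_{l'}V'_{\mu'}.$$
The sign of the shift is the one which makes $\operatorname{gch}$ multiplicative, as required in [VV, §2.4]. By the lemma, this product makes $\mathbf K(\mathcal C_q)$ a ring, independently of the isomorphisms chosen above, and $\operatorname{gch}$ is an embedding of rings.

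### 2.3

Let $x^{(t)}_{ir}$ be the component of $\mathbf x^-_{ir}$ which maps each $V(\gamma)_\mu$ to $V(\gamma)_{\mu-\alpha_{it}}$. For $r\ge0$ put
$$\phi^{(t)}_{ir}=\sum_{s=0}^r(-1)^{r-s}\binom rs q^{-st}x^{(t)}_{is}.$$
Place the line $V(\gamma)_\gamma$ in degree $0$. For $\nu\ne\gamma$ define recursively
$$F_kV(\gamma)_\nu=\sum_{i,t,r}\phi^{(t)}_{ir}\Bigl(F_{k-2r-1-\langle\alpha_{it},\nu\rangle}V(\gamma)_{\nu+\alpha_{it}}\Bigr).\tag{2.3.1}$$
Lemma 4.2 will show in particular that this filtration is finite. In [VV] the same recursion is applied to a standard module, and $V(\gamma)$ gets the quotient filtration. The result is the same, since the quotient map commutes with the $\phi^{(t)}_{ir}$.

We write $V(\gamma)$ also for the class of $(V(\gamma),F)$, and $\mathbf{GR}\subset\mathbf K(\mathcal C_q)$ for the $\mathbb A$-span of these classes. The elements $\operatorname{gch}V(\gamma)$ are linearly independent, since their highest terms are the $e^\gamma$.

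## 3. Background on quiver varieties

### 3.1

For $I\times\mathbb Z$-graded vector spaces $A,A'$ put
$$\mathrm L^n(A,A')=\bigoplus_{i,k}\operatorname{Hom}(A_{ik},A'_{i,k-n}),\qquad \mathrm E(A,A')=\bigoplus_{i,k}\bigoplus_{j\sim i}\operatorname{Hom}(A_{ik},A'_{j,k-1}).$$
A pair $x=(W,V)$ of such spaces has *type* $(\gamma,\eta)$ if $\gamma=\sum\dim W_{ik}\,\omega_{ik}$ and $\eta=\sum\dim V_{ik}\,\alpha_{ik}$. For two pairs, consider the virtual vector space
$$T(x^1,x^2)=\mathrm L^1(W^1,V^2)+\mathrm L^1(V^1,W^2)-\bigl(\mathrm L^0(V^1,V^2)+\mathrm L^2(V^1,V^2)-\mathrm E(V^1,V^2)\bigr).$$
By (2.1.1), the first two terms and the bracket have dimensions $\varepsilon(\eta^2,\gamma^1)$, $\varepsilon(\gamma^2,\eta^1)$ and $\varepsilon(\eta^2,\eta^1)$. Hence
$$\dim T(x^1,x^2)=\varepsilon(\gamma^2,\gamma^1)-\varepsilon(\gamma^2-\eta^2,\gamma^1-\eta^1).\tag{3.1.1}$$
All the dimensions that we need are special cases of this formula.

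Fix $x$ of type $(\gamma,\eta)$. Consider the triples
$$(B,a,b)\in\mathrm E(V,V)\oplus\mathrm L^1(W,V)\oplus\mathrm L^1(V,W)$$
which satisfy the moment map equation $\sum_h\pm B_hB_{\bar h}+ab=0$. A triple is stable if $\operatorname{Ker}b$ contains no nonzero $B$-stable subspace. The graded quiver variety $Q_{\gamma\eta}$ is the quotient of the set of stable triples by the free action of $\operatorname{Aut}(V)$. Let $N_\gamma$ be the union over $\eta$ of the affine quotients, and let $\pi:Q_{\gamma\eta}\to N_\gamma$ be the natural projective map. These are the fixed point varieties of [VV, §3.3]. We use the following facts from [N1, §§3–5, 14] and [L2].

**(a)** The variety $Q_{\gamma\eta}$ is smooth, and it is empty for all but finitely many $\eta$. Its tangent bundle has the class $T(x,x)$, equivariantly for $\operatorname{Aut}(W)$, where $V$ now denotes the tautological bundle. So its dimension is
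$$d_{\gamma\eta}=\varepsilon(\gamma,\gamma)-\varepsilon(\gamma-\eta,\gamma-\eta).$$

**(b)** Finitely many of the maps $bB_{h_1}\cdots B_{h_n}a$ embed $N_\gamma$ as a closed subvariety of a sum of copies of $\operatorname{End}W$.

**(c)** The variety $N_\gamma$ is the disjoint union of smooth connected strata $N^\heartsuit_{\gamma\delta}$, formed by the closed stable orbits of type $(\gamma,\delta)$. Let $\Lambda^+(\gamma)$ be the finite set of $\delta$ whose stratum is nonempty. It contains $0$, and $\gamma-\delta\in X^+$ for each of its elements.

**(d)** Let $\eta'=\eta+\alpha_{it}$. The Hecke correspondence $C_{\eta'\eta}\subset Q_{\gamma\eta'}\times_{N_\gamma}Q_{\gamma\eta}$ consists of the pairs whose second member is a subrepresentation of the first. It is smooth and closed. Its normal bundle in $Q_{\gamma\eta'}\times Q_{\gamma\eta}$ has the class $T(x,x')$, where $x'=(W,V')$ has type $(\gamma,\eta')$. We write $\xi$ for the first Chern class of the line bundle $V'/V$.

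### 3.2

Let $IC_{\gamma\delta}$ be the intersection cohomology complex of $N^\heartsuit_{\gamma\delta}$ with constant coefficients, and put $L_{\gamma\eta}=\pi_!\mathbb C_{Q_{\gamma\eta}}[d_{\gamma\eta}]$. These complexes are self-dual. By the decomposition theorem and [N1, Theorem 14.3.2], there are vector spaces $M(\delta)^k_\eta$ such that
$$L_{\gamma\eta}\simeq\bigoplus_{\delta\in\Lambda^+(\gamma)}\bigoplus_{k}M(\delta)^k_\eta\otimes IC_{\gamma\delta}[-k].\tag{3.2.1}$$

By [CG, §8.6], a Borel–Moore class of degree $d_{\gamma\eta}+d_{\gamma\eta'}-n$ on $Q_{\gamma\eta'}\times_{N_\gamma}Q_{\gamma\eta}$ is the same as a morphism $L_{\gamma\eta}\to L_{\gamma\eta'}[n]$, and convolution corresponds to composition. On perverse cohomology such a class induces maps $M(\delta)^k_\eta\to M(\delta)^{k+n}_{\eta'}$. So the convolution algebra acts on $M(\delta)=\bigoplus_{\eta,k}M(\delta)^k_\eta$.

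From now on $q$ is specialized to a transcendental complex number. This does not change $\operatorname{gch}V(\gamma)$, since $V(\gamma)$, its weight spaces and its filtration are defined over $\mathbb Q(q)$.

**Theorem** (Nakajima [N1, (9.3.2), §13, Theorem 14.3.2]). *There is a homomorphism from $\mathbf U$ to the convolution algebra with the following properties.*

*(a) The module $M(\delta)$ is isomorphic to $V(\gamma-\delta)$, and $M(\delta)_\eta$ is its weight space of weight $\gamma-\eta$.*

*(b) The element $\mathbf x^-_{ir}$ is sent to the sum, over all $\eta$ and $t$, of classes*
$$q^{rt}e^{r\xi}u\cap[C_{\eta'\eta}],\qquad\eta'=\eta+\alpha_{it}.$$
*Here $u\in H^{2*}(C_{\eta'\eta})$ does not depend on $r$, its constant term is a nonzero scalar $u_0$, and it is a polynomial in $\xi$ and in classes pulled back from $Q_{\gamma\eta}$.*

We have shifted the spectral parameter of [N1] to match §2.2. Let us explain how to read (b) from that paper. There $\mathbf x^-_{ir}$ is, up to sign, the line bundle $(V'/V)^{\otimes r}$ on the ungraded Hecke correspondence, tensored with a fixed product of tautological line bundles. One passes to homology by localization to the fixed points and Riemann–Roch. This multiplies the Chern character by invertible characteristic classes of the tangent bundles of the two quiver varieties and of the correspondence. In $K$-theory these bundles are expressed through $W$, $V$ and $V'=V+V'/V$, by the ungraded versions of §3.1(a),(d). This gives the stated form of $u$.

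## 4. The geometric product

### 4.1

We begin with a general fact.

**Lemma 1.** *Let $f:S\to N$ be a morphism of varieties and let $S^\circ\subset S$ be open. Assume that $f|_{S^\circ}=gp$, where $p:S^\circ\to R$ is a locally trivial fibration with fibre $\mathbb C^m$, the variety $R$ is smooth of pure dimension, and $g:R\to N$ is proper. Then*
$$f_!\mathbb C_S\simeq g_!\mathbb C_R[-2m]\oplus f_!\mathbb C_{S\setminus S^\circ}.$$

*Proof.* Let $\Gamma$ be the closure of the graph of $p$ in $S\times_NR$, with projections $p_1,p_2$. The map $p_1$ is proper and is an isomorphism over $S^\circ$. Since $R$ is smooth and $\Gamma$ has pure dimension $\dim R+m$, the fundamental class of $\Gamma$ is a morphism $\mathbb C_\Gamma\to p_2^!\mathbb C_R[-2m]$. By adjunction we get
$$f_!\mathbb C_S\longrightarrow f_!p_{1*}\mathbb C_\Gamma=g_!p_{2!}\mathbb C_\Gamma\longrightarrow g_!\mathbb C_R[-2m].$$
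The composition of this map with $f_!\mathbb C_{S^\circ}\to f_!\mathbb C_S$ is the image under $g_!$ of the trace map $p_!\mathbb C_{S^\circ}\to\mathbb C_R[-2m]$, which is an isomorphism. Hence the triangle $f_!\mathbb C_{S^\circ}\to f_!\mathbb C_S\to f_!\mathbb C_{S\setminus S^\circ}$ splits. ∎

Let $\gamma=\gamma'+\gamma''$ in $X^+$, and write $W=W'\oplus W''$ accordingly. The cocharacter $\tau(z)=z\,\mathrm{Id}_{W'}\oplus\mathrm{Id}_{W''}$ acts on $Q_{\gamma\eta}$ and on $N_\gamma$. Let $N^+\subset N_\gamma$ be the set of points which have a limit as $z\to0$. We have maps
$$N_\gamma\xleftarrow{\ \iota\ }N^+\xrightarrow{\ \kappa\ }N_\gamma^\tau\xleftarrow{\ \sigma\ }N_{\gamma'}\times N_{\gamma''},$$
where $\kappa$ takes the limit and $\sigma$ is the direct sum. In the coordinates of §3.1(b), the set $N^+$ consists of the block triangular points, $\kappa$ takes the diagonal blocks, and $\sigma$ is the block diagonal inclusion. So $\kappa$ is a morphism, and $\iota,\sigma$ are closed embeddings.

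**Lemma 2.** *(a) Writing $\mu'=\gamma'-\eta'$ and $\mu''=\gamma''-\eta''$, we have*
$$\kappa_!\iota^*L_{\gamma\eta}\simeq\bigoplus_{\eta'+\eta''=\eta}\sigma_!(L_{\gamma'\eta'}\boxtimes L_{\gamma''\eta''})\bigl[\langle\mu',\mu''\rangle-\langle\gamma',\gamma''\rangle\bigr].$$

*(b) We have $\kappa_!\iota^*IC_{\gamma\delta}\simeq\sigma_!P$, where $P$ is a direct sum of shifts of complexes $IC_{\gamma'\delta'}\boxtimes IC_{\gamma''\delta''}$, unique up to isomorphism.*

*Proof.* At a fixed point of $Q_{\gamma\eta}$, the cocharacter $\tau$ lifts to $V$. Its weight spaces of weight other than $0$ and $1$ are $B$-stable and killed by $b$, so they vanish. Thus the fixed locus is the disjoint union of the varieties $Q_{\gamma'\eta'}\times Q_{\gamma''\eta''}$ with $\eta'+\eta''=\eta$.

Since $\pi$ is proper, $S=\pi^{-1}(N^+)\subset Q_{\gamma\eta}$ is the union of their attracting sets $S_1,\dots,S_n$. By [BB], each $S_j$ is a locally trivial fibration in affine spaces over its fixed locus. The fibre dimension $m$ is the rank of the positive part $T(x'',x')$ of the tangent bundle. So (3.1.1) gives
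$$m=\varepsilon(\gamma',\gamma'')-\varepsilon(\mu',\mu'').$$
We can number the $S_j$ so that each $S_1\cup\dots\cup S_j$ is closed. Indeed, embed $Q_{\gamma\eta}$ equivariantly in the product of $N_\gamma$ with a projective space, and filter the latter by weights, as in [Bn, §3].

By base change, $\kappa_!\iota^*L_{\gamma\eta}=(\kappa\pi)_!\mathbb C_S[d_{\gamma\eta}]$. Apply Lemma 1 to $S_n,S_{n-1},\dots$ in turn, with $f=\kappa\pi$ and $g=\sigma\circ(\pi\times\pi)$. We get the sum in (a), with the shifts
$$d_{\gamma\eta}-d_{\gamma'\eta'}-d_{\gamma''\eta''}-2m=\langle\mu',\mu''\rangle-\langle\gamma',\gamma''\rangle.$$

By Theorem 3.2(a), a shift of $IC_{\gamma\delta}$ is a direct summand of $L_{\gamma\delta}$. The perverse sheaves $\sigma_!(IC_{\gamma'\delta'}\boxtimes IC_{\gamma''\delta''})$ are simple and pairwise non-isomorphic. So (b) follows from (a), (3.2.1) and the Krull–Schmidt property. ∎

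Let $\mathcal K_\gamma$ be the split Grothendieck group of the direct sums of shifts of the $IC_{\gamma\delta}$, with $v$ acting as $[1]$. It is a free $\mathbb A$-module on the $IC_{\gamma\delta}$. Define the linear map
$$\operatorname{res}:\mathcal K_\gamma\to\mathcal K_{\gamma'}\otimes\mathcal K_{\gamma''},\qquad IC_{\gamma\delta}\mapsto v^{\langle\gamma',\gamma''\rangle}[P],$$
with $P$ as in Lemma 2(b). Its matrix has entries in $\mathbb N[v,v^{-1}]$. By Lemma 2(a),
$$\operatorname{res}(L_{\gamma\eta})=\sum_{\eta'+\eta''=\eta}v^{\langle\gamma'-\eta',\gamma''-\eta''\rangle}L_{\gamma'\eta'}\otimes L_{\gamma''\eta''}.\tag{4.1.1}$$

### 4.2

We now show that the grading of $M(\delta)$ splits the filtration (2.3.1).

**Lemma.** *Let $\delta\in\Lambda^+(\gamma)$. The isomorphism $V(\gamma-\delta)\simeq M(\delta)$ takes $F_k$ onto $M(\delta)^{\ge k}$. Consequently, in $\mathcal K_\gamma$,*
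$$L_{\gamma\eta}=\sum_{\delta\in\Lambda^+(\gamma)}\operatorname{gdm}V(\gamma-\delta)_{\gamma-\eta}\;IC_{\gamma\delta}.\tag{4.2.1}$$

*Proof.* Write $M=M(\delta)$. Self-duality gives $\dim M^k_\eta=\dim M^{-k}_\eta$. So (4.2.1) follows from the first claim and (3.2.1). It also follows that the highest weight line $M_\delta$ lies in degree $0$, which proves the first claim on this line.

We proceed by induction on $\eta'\in\delta+Y^+$. Let $\eta'\ne\delta$ and put $\nu=\gamma-\eta'$. For a pair $(i,t)$ such that $\eta=\eta'-\alpha_{it}$ lies in $Y^+$, put $\mu=\nu+\alpha_{it}$. By §3.1(d) and (3.1.1), the codimension of $C_{\eta'\eta}$ in $Q_{\gamma\eta'}\times Q_{\gamma\eta}$ is $\varepsilon(\gamma,\gamma)-\varepsilon(\nu,\mu)$. Hence its fundamental class acts with the degree
$$n_{it}=d_{\gamma\eta}+d_{\gamma\eta'}-2\dim C_{\eta'\eta}=\varepsilon(\mu,\mu)+\varepsilon(\nu,\nu)-2\varepsilon(\nu,\mu)=1+\langle\alpha_{it},\nu\rangle.$$
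The last equality uses $\varepsilon(\alpha_{it},\alpha_{it})=1$. Note that $\gamma$ has cancelled, and that $n_{it}+2r$ is the shift in (2.3.1).

Let $\psi^{(t)}_{ir}:M_\eta\to M_{\eta'}$ be the action of $\xi^r\cap[C_{\eta'\eta}]$. It is homogeneous of degree $n_{it}+2r$. Theorem 3.2(b) has two consequences.

(i) The operator $\phi^{(t)}_{ir}$ is the action of $(e^\xi-1)^ru\cap[C_{\eta'\eta}]$. So it equals $u_0\psi^{(t)}_{ir}$ plus operators of higher degree.

(ii) By the projection formula, each $x^{(t)}_{ir}$ is a sum of operators $\psi^{(t)}_{is}\circ y$ with $y\in\operatorname{End}M_\eta$. Since $M_\delta$ generates $M$ under the $\mathbf x^-_{ir}$, the images of the $\psi^{(t)}_{is}$, for all $i,t,s$, span $M_{\eta'}$.

The induction hypothesis, (2.3.1) and (i) give
$$F_kM_{\eta'}=\sum_{i,t,r}\phi^{(t)}_{ir}\bigl(M_\eta^{\ge k-n_{it}-2r}\bigr)\subset M_{\eta'}^{\ge k}.$$
Conversely, (ii) and homogeneity, followed by (i), give
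$$M^k_{\eta'}=\sum_{i,t,r}\psi^{(t)}_{ir}\bigl(M_\eta^{k-n_{it}-2r}\bigr)\subset F_kM_{\eta'}+M_{\eta'}^{\ge k+1}.$$
Descending induction on $k$ yields $M^{\ge k}_{\eta'}\subset F_kM_{\eta'}$. ∎

By (4.2.1), the $L_{\gamma\eta}$ with $\eta\in\Lambda^+(\gamma)$ are unitriangular with respect to the $IC_{\gamma\delta}$. So they form a second basis of $\mathcal K_\gamma$.

### 4.3

Put $\mathbf{GA}_\gamma=\operatorname{Hom}_{\mathbb A}(\mathcal K_\gamma,\mathbb A)$. Let $(\mathbf b_{\gamma\delta})$ and $(\mathbf c_{\gamma\delta})$, with $\delta\in\Lambda^+(\gamma)$, be the bases dual to $(IC_{\gamma\delta})$ and $(L_{\gamma\delta})$. Let
$$\otimes:\mathbf{GA}_{\gamma'}\times\mathbf{GA}_{\gamma''}\to\mathbf{GA}_{\gamma'+\gamma''}$$
be the transpose of $\operatorname{res}$. Define $\theta(f)(P)=\overline{f(\mathbb DP)}$, where $\mathbb D$ is Verdier duality.

Let $\mathbf{GA}$ be the free $\mathbb A$-module on symbols $\mathbf b_\gamma$, $\gamma\in X^+$. Map $\mathbf{GA}_\gamma$ to it by $\mathbf b_{\gamma\delta}\mapsto\mathbf b_{\gamma-\delta}$. This is the inductive limit of [VV], whose transition maps are $\mathbf b_{\gamma\eta}\mapsto\mathbf b_{\gamma+\delta,\eta+\delta}$. Let $\mathbf c_\gamma$ be the image of $\mathbf c_{\gamma0}$.

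**Theorem** ([VV, Theorem 4.3]). *The operations $\otimes$ and $\theta$ descend to $\mathbf{GA}$, and the following hold.*

*(a) $\mathbf{GR}$ is a subring of $\mathbf K(\mathcal C_q)$, and $\mathbf b_\gamma\mapsto V(\gamma)$ defines an isomorphism of $\mathbb A$-algebras $\mathbf{GA}\to\mathbf{GR}$.*

*(b) The families $(\mathbf b_\gamma)$ and $(\mathbf c_\gamma)$ are bases of $\mathbf{GA}$. The map $\theta$ is a skew-linear antihomomorphism which fixes each of their elements.*

*(c) For all $\gamma',\gamma''\in X^+$ we have $\mathbf b_{\gamma'}\otimes\mathbf b_{\gamma''}\in\bigoplus_{\gamma}\mathbb N[v,v^{-1}]\,\mathbf b_\gamma$.*

*Proof.* For $f\in\mathbf{GA}_\gamma$ put
$$\chi(f)=\sum_{\eta\in Y^+}f(L_{\gamma\eta})\,e^{\gamma-\eta}\in\mathbf A_X.$$
Formulas (4.2.1) and (4.1.1), and the self-duality of the $L_{\gamma\eta}$, give respectively
$$\chi(\mathbf b_{\gamma\delta})=\operatorname{gch}V(\gamma-\delta),\qquad\chi(f'\otimes f'')=\chi(f')\chi(f''),\qquad\chi(\theta f)=\overline{\chi(f)}.$$

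By the first identity, $\chi$ factors through the map $\mathbf{GA}\to\mathbf A_X$ which sends $\mathbf b_\gamma$ to $\operatorname{gch}V(\gamma)$. This map is injective by §2.3. The other two identities then show that $\otimes$ and $\theta$ descend to $\mathbf{GA}$. They also show that $\chi$ is an isomorphism of $\mathbf{GA}$ onto a subring of $\mathbf A_X$, and that $\theta$ is a skew-linear antihomomorphism. This subring is $\operatorname{gch}(\mathbf{GR})$. By Lemma 2.2, $\operatorname{gch}$ is an injective ring homomorphism on all of $\mathbf K(\mathcal C_q)$, so (a) follows.

The map $\theta$ fixes $\mathbf b_\gamma$ and $\mathbf c_\gamma$, because $\mathbb D$ fixes the $IC_{\gamma\delta}$ and the $L_{\gamma\delta}$. By (4.2.1), the difference $\mathbf c_\gamma-\mathbf b_\gamma$ is a combination of the $\mathbf b_{\gamma-\delta}$ with $0\ne\delta\in\Lambda^+(\gamma)$. The dominant weight of $\mathfrak g$ underlying $\gamma-\delta$ is strictly smaller than the one underlying $\gamma$. So induction on the dominance order shows that $(\mathbf c_\gamma)$ is a basis. This proves (b).

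Finally, let $\gamma=\gamma'+\gamma''$. The product $\mathbf b_{\gamma'}\otimes\mathbf b_{\gamma''}$ is a combination of the $\mathbf b_{\gamma-\delta}$ with $\delta\in\Lambda^+(\gamma)$. The coefficient of $\mathbf b_{\gamma-\delta}$ is the coefficient of $IC_{\gamma'0}\otimes IC_{\gamma''0}$ in $\operatorname{res}(IC_{\gamma\delta})$. It lies in $\mathbb N[v,v^{-1}]$ by Lemma 2(b) of §4.1. This proves (c). ∎
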